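\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\dyn}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Coh}{Coh}
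\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sEnd}{\mathscr{E}nd}

\title[Langlands duality of elliptic Hecke algebras by conjugation]
{The Langlands duality of elliptic Hecke algebras by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhong lifted the Fourier-Mukai transform to a functor between the module categories of two elliptic affine Hecke algebras with Langlands dual root data, and deduced an equivalence between flat modules and finite modules. We give a shorter proof of both results, by showing that conjugation by the Fourier-Mukai kernel carries one algebra onto the other. The only computation takes place on the square of the elliptic curve, and neither dynamical Hecke algebras nor braid relations are needed.
\end{abstract}

\maketitle

\section{Introduction}

From a root datum and an elliptic curve $E$, Ginzburg, Kapranov, and Vasserot \cite{GKV97} built an algebra $\cH$ whose modules are coherent sheaves, with extra structure, on an abelian variety $\fA$. The Langlands dual datum gives an algebra $\cH^L$ on the dual variety $\fA^\vee$. The main theorem of Zhao and Zhong \cite[Corollary~6.1]{ZZ23} says that the Fourier-Mukai transform, with a translate $\bbL$ of the Poincar\'e bundle as kernel, lifts to a functor from $\cH$-modules to $\cH^L$-modules. They also obtain an equivalence between the $\cH$-modules that are homogeneous vector bundles and the $\cH^L$-modules with finite support \cite[Corollary~6.6]{ZZ23}.

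Their proof, the only one we know of, passes through a third Hecke algebra on $\fA\times\fA^\vee$. It needs a faithful representation of that algebra, a substitute for a coproduct, and the Weyl group relations for the dynamical Demazure-Lusztig operators, which are imported from Rim\'anyi and Weber \cite{RW20}. For the equivalence, a second functor is built in the opposite direction, and the composite is computed from theta function identities. The present proof uses none of these.

We regard $\cH$ as an algebra of kernels on $\fA\times\fA$ and conjugate it by $\bbL$. The result is an algebra $\wh\cH$, which acts on the transform of every $\cH$-module for formal reasons. To identify it, we look at a single module. The skyscraper sheaf at $\hbar\rho^\vee$ is an $\cH$-module, and its transform is $\cO_{\fA^\vee}$. So $\wh\cH$ acts on functions on $\fA^\vee$, as does $\cH^L$, and two algebras of operators on the same sheaf can be compared through their generators, with no relation to check. The generators match because the Poincar\'e bundle on $E\times E$ has one-dimensional $H^1$ (see \S~\ref{sec:rankone}). This gives $\wh\cH\cong\cH^L$ (see Theorem~\ref{thm:main}). The functor and the equivalence follow at once, for every root datum and with no genericity assumption on the parameter $\hbar$ (see Corollaries~\ref{cor:fm} and~\ref{cor:equiv}).

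Conjugating an algebra of kernels by a Fourier-Mukai kernel is an idea of Polishchuk and Rothstein \cite{PR01}, developed further in \cite{P11}. The filtration of $\cH$ used below comes from \cite{GKV97}; Rains \cite[\S\S~4--5]{R20} studies it in greater generality, and also treats $\cH$ as a sheaf on $\fA\times\fA$. The kernel $\bbL$ is taken from \cite{LZZ23,ZZ23}. Lenart, Zhao, and Zhong \cite{LZZ23} construct a rational isomorphism between Langlands dual periodic modules, which is a close relative of the isomorphism $\bbL\star\cH\cong\cH^L\star\bbL$ obtained here. What we add is the identification of $\wh\cH$ by means of the skyscraper module and the uniqueness of an extension on $E\times E$. Beyond textbook material, we quote only Mukai's theorem and the fact that $\cH$ is an algebra acting on functions.

\section{The elliptic Hecke algebra}

\subsection{Setup}
Let $(X^*,\Phi,X_*,\Phi^\vee)$ be the root datum of a connected complex reductive group, with lattices of rank $n$ and Weyl group $W$. Choose positive roots $\Phi^+$, and put $\Phi(w)=\Phi^+\cap w\Phi^-$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots.

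Let $E$ be a complex elliptic curve, and put $\fA=X_*\otimes E$ and $\fA^\vee=X^*\otimes E$. A root $\al$ gives smooth surjections $z\mapsto z_\al$ and $\la\mapsto\la_{\al^\vee}$ from $\fA$ and $\fA^\vee$ to $E$. Its reflection acts on the two varieties by
\[
s_\al z=z-z_\al\al^\vee,\qquad s_\al^\dyn\la=\la-\la_{\al^\vee}\al .
\]
As in \cite{GKV97}, we fix a non-zero $\hbar\in E$; see Remark~\ref{rem:zero} for $\hbar=0$. A choice of $\hbar/2$ defines points $\hbar\rho\in\fA^\vee$ and $o:=\hbar\rho^\vee\in\fA$. Every simple coroot takes the value $\hbar$ on the first, and every simple root takes the value $\hbar$ on the second.

Let $P=\cO(\Delta-\{0\}\times E-E\times\{0\})$ be the Poincar\'e bundle on $E\times E$, and let $\cP$ be the one on $\fA^\vee\times\fA$. We write $P(f,g)$ for the pullback along a pair of maps, and likewise for other line bundles on products. Up to isomorphism, $P$ and $\cP$ are additive in each argument, and
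\[
\cP(t\al,z)\cong P(t,z_\al),\qquad \cP(\la,t\al^\vee)\cong P(\la_{\al^\vee},t).
\]
For a point $c\in E$ we have $P(c,-)\cong P(-,c)\cong\cO(\{c\}-\{0\})$. The kernel of \cite{ZZ23} is the line bundle
\[
\bbL=\cP(\la+\hbar\rho,\;z-\hbar\rho^\vee)
\]
on $\fA^\vee\times\fA$. We fix a trivialization $\ell_o$ of its restriction to $\fA^\vee\times\{o\}$.

\subsection{The residue conditions}
Let $\pi:\fA\to\fA/W$ be the quotient map. For a root $\be$, consider the divisors $D_\be=\{z_\be=0\}$ and $D_{\pm\hbar,\be}=\{z_\be=\pm\hbar\}$. They are smooth, but may be disconnected. In the twisted group algebra $\bbC(\fA)\rtimes W$ we have $\de_wf={}^wf\,\de_w$, where ${}^wf(z)=f(w^{-1}z)$.

\begin{definition}[{\cite[Definitions~1.3 and~4.2]{GKV97}}]
A section of $\cH$ over an open set $U\subseteq\fA/W$ is a sum $\sum_wa_w\de_w\in\bbC(\fA)\rtimes W$ such that, on $\pi^{-1}U$:
\begin{enumerate}
\item[i)] $a_w$ has at most simple poles along the $D_\be$, and no other poles;
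\item[ii)] $a_w+a_{s_\be w}$ has no pole along $D_\be$;
\item[iii)] $a_w$ vanishes along $D_{\hbar,\be}$ for $\be\in\Phi(w)$.
\end{enumerate}
\end{definition}

This is a sheaf of algebras, and its action on rational functions preserves $\pi_*\cO_\fA$ \cite[Theorem~1.4 and Proposition~4.3]{GKV97}. The action is faithful, because distinct automorphisms of a field are linearly independent. We often omit $\pi_*$ from the notation. A superscript $L$ marks the objects on $\fA^\vee$ defined by the dual root datum and the same $\hbar$.

Let $\cH_{\le k}\subseteq\cH$ consist of the sums involving only elements of length at most $k$. For a simple root $\al$ and for $w\in W$, define $\cO_\fA$-bimodules
\begin{align*}
\cH_\al&=\{a+b\de_{s_\al}\mid a\in\cO(D_\al),\ b\in\cO(D_\al-D_{\hbar,\al}),\ a+b\in\cO\}\subseteq\cH_{\le1},\\
\cN_w&=\cO\Big(\sum_{\be\in\Phi(w)}(D_\be-D_{\hbar,\be})\Big)\de_w .
\end{align*}
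Thus $\cH_\al/\cO=\cN_{s_\al}$. The next lemma is the sheaf version of \cite[Theorem~2.5 and Lemma~2.8]{GKV97}, and we recall its proof.

\begin{lemma}\label{lem:gr}
\begin{enumerate}
\item If $w=s_{\al_1}\cdots s_{\al_k}$ is reduced, multiplication identifies $\cN_{s_{\al_1}}\otimes_\cO\cdots\otimes_\cO\cN_{s_{\al_k}}$ with $\cN_w$.
\item Taking the terms of length $k$ identifies $\cH_{\le k}/\cH_{\le k-1}$ with $\bigoplus_{l(w)=k}\cN_w$.
\item The algebra $\cH$ is generated by the $\cH_\al$, and is locally free of rank $|W|$ as a left and as a right $\cO_\fA$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\Phi(w)=\{\al_1,\,s_{\al_1}\al_2,\,\dots,\,s_{\al_1}\cdots s_{\al_{k-1}}\al_k\}$.

Take a section of $\cH_{\le k}$ and let $l(w)=k$. If $\be\in\Phi^+\setminus\Phi(w)$, then $l(s_\be w)>k$, so $a_{s_\be w}=0$ and $a_w$ has no pole along $D_\be$. Hence $a_w\de_w\in\cN_w$. By (1), the product $\cH_{\al_1}\cdots\cH_{\al_k}$ maps onto the summand $\cN_w$. This proves (2), and (3) follows by induction on $k$.
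\end{proof}

\subsection{A one-dimensional representation}

\begin{lemma}\label{lem:point}
The skyscraper sheaf $\bbC_o$ is a quotient of the $\cH$-module $\cO_\fA$. A section $a+b\de_{s_\al}$ of $\cH_\al$ acts on it by the scalar $a(o)$.
\end{lemma}

\begin{proof}
The point $o$ lies on $D_{\hbar,\al}$ and not on $D_\al$. So $a$ and $b$ are regular at $o$, and $b(o)=0$. Therefore $(af+b\,{}^{s_\al}f)(o)=a(o)f(o)$ for every section $f$ of $\pi_*\cO_\fA$. In particular the generators of $\cH$ preserve the ideal of $o$.
\end{proof}

\section{Convolution and conjugation}\label{sec:conv}

\subsection{Kernels and bimodules}
For smooth projective varieties, let $D^b(-)$ denote the bounded derived category of coherent sheaves, and let
\[
\cG\star\cG'=Rp_{13*}(p_{12}^*\cG\otimes^{\mathbf L}p_{23}^*\cG'),\qquad \cG\in D^b(X\times Y),\quad \cG'\in D^b(Y\times Z),
\]
be the usual associative convolution, with the structure sheaves of the diagonals as units. The variety $Z$ may be a point. For example, if $p$ and $q$ are the projections of $\fA^\vee\times\fA$ to $\fA$ and $\fA^\vee$, then $\bbL\star\cF=Rq_*(\bbL\otimes p^*\cF)$. The trivialization $\ell_o$ gives
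\begin{equation}\label{eq:point}
\bbL\star\bbC_o=\cO_{\fA^\vee}.
\end{equation}

By a \emph{bimodule} we mean a coherent sheaf $\cG$ on the closed subscheme $\fA\times_{\fA/W}\fA$ of $\fA\times\fA$. As $\pi$ is finite, this is the same as a coherent sheaf of $\pi_*\cO_\fA$-bimodules on $\fA/W$ in which $\cO_{\fA/W}$ is central. For instance, $\cN_w$ is a line bundle on the graph $\{(z,w^{-1}z)\}$. The support of a bimodule is finite over both factors, so convolution with it involves no higher direct images. Hence $\bbL\star\cG$ is the sheaf $\bbL\otimes_{\cO_\fA}\cG$. If $\cG$ is locally free as a right module, then $\cG\star-$ is the exact functor $\cG\otimes_{\cO_\fA}-$. The same applies on $\fA^\vee$.

By Lemma~\ref{lem:gr}, $\cH$ is therefore an algebra object of $D^b(\fA\times\fA)$. The category $\Mod\cH$ of coherent $\cH$-modules consists of those module objects in $D^b(\fA)$ that are sheaves. As in \cite{ZZ23}, the subscript $fin$ selects the sheaves with finite support, and the subscript $fl$ selects the homogeneous vector bundles.

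\subsection{Conjugation by the kernel}
Let $\bbL'\in D^b(\fA\times\fA^\vee)$ be the transpose of $\bbL^{-1}[n]$.

\begin{theorem}[Mukai]\label{thm:mukai}
The kernels $\bbL$ and $\bbL'$ are inverse to each other under convolution. The equivalence $\bbL\star-$ restricts to equivalences
\[
\Coh_{fin}\fA\to\Coh_{fl}\fA^\vee,\qquad \Coh_{fl}\fA\to(\Coh_{fin}\fA^\vee)[-n].
\]
\end{theorem}

For the kernel $\cP$, see \cite[Theorem~2.2 and its proof, Example~3.2]{Mu81} or \cite[Chapter~11]{P03}. Passing to $\bbL$ only twists the source and the target by line bundles in $\operatorname{Pic}^0$, which preserves all four subcategories.

For $\cG\in D^b(\fA\times\fA)$ put $\wh\cG=\bbL\star\cG\star\bbL'$. Being conjugation by an invertible kernel, this is an exact monoidal equivalence onto $D^b(\fA^\vee\times\fA^\vee)$, with natural isomorphisms
\begin{equation}\label{eq:conj}
\wh\cG\star\bbL\cong\bbL\star\cG
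\end{equation}
compatible with convolution (compare \cite{PR01,P11}). Thus $\wh\cH$ is an algebra object. If $\cF$ is an $\cH$-module object, then $\wh\cH$ acts on $\bbL\star\cF$ by
\begin{equation}\label{eq:action}
\wh\cH\star\bbL\star\cF\cong\bbL\star\cH\star\cF\longrightarrow\bbL\star\cF .
\end{equation}
By transport of structure, this is an equivalence from the $\cH$-module objects of $D^b(\fA)$ to the $\wh\cH$-module objects of $D^b(\fA^\vee)$.

\section{The bimodules of rank one}\label{sec:rankone}
In this section we compute $\wh\cH_\al$ for a simple root $\al$. We write $s=s_\al$.

\subsection{An extension on $E\times E$}
Let $D$ and $D'$ be disjoint smooth divisors on a smooth variety, and let $\cM$ be a line bundle with a trivialization along $D$. Define
\[
\cE(\cM;D,D')=\{(a,b)\in\cO(D)\oplus\cM(D-D')\mid a|_D=b|_D\ \text{in }\cO(D)|_D\}.
\]
The maps $a\mapsto(a,0)$ and $(a,b)\mapsto b$ make this an extension of $\cM(D-D')$ by $\cO$. The construction commutes with smooth pullback. On $E\times E$, with coordinates $(y,x)$, put
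\begin{align*}
\cE_1&=\cE\big(P(y+\hbar,x)^{-1};\ \{x=0\},\ \{x=-\hbar\}\big),\\
\cE_2&=\cE\big(P(y,x-\hbar)^{-1};\ \{y=0\},\ \{y=\hbar\}\big),
\end{align*}
using fixed trivializations of $P$ along the two axes.

\begin{lemma}\label{lem:ext}
There is an isomorphism $\cE_2\to\cE_1$ that is the identity on $\cO$.
\end{lemma}

\begin{proof}
By additivity, both sheaves are extensions of $P^{-1}$ by $\cO$:
\begin{align*}
\cE_1/\cO&\cong P(y+\hbar,x)^{-1}\otimes P(-\hbar,x)^{-1}\cong P^{-1},\\
\cE_2/\cO&\cong P(y,x-\hbar)^{-1}\otimes P(y,\hbar)^{-1}\cong P^{-1}.
\end{align*}
The first component of a splitting of $\cE_1$ would be a map $P^{-1}\to\cO(\{x=0\})$ that is non-zero along $x=0$. But every such map vanishes on the curves $x=c$ with $c\ne0$, where its source is non-trivial of degree zero and its target is trivial. So $\cE_1$ does not split. Exchanging $x$ and $y$, neither does $\cE_2$.

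Restriction to the same curves shows that $H^0(P)=H^0(P^{-1})=0$, and Serre duality gives $H^2(P)=0$. By Riemann-Roch, the Euler characteristic of $P$ is $c_1(P)^2/2=-1$. Hence $\Ext^1(P^{-1},\cO)=H^1(P)$ is one-dimensional, and the two non-zero extension classes are proportional.
\end{proof}

\subsection{Pullback to $\fA^\vee\times\fA$}
Define $\chi:\fA^\vee\times\fA\to E\times E$ by $\chi(\la,z)=(\la_{\al^\vee},z_\al)$.

\begin{lemma}\label{lem:pull}
There are isomorphisms
\[
\bbL\star\cH_\al\cong\bbL\otimes\chi^*\cE_1,\qquad \cH^L_\al\star\bbL\cong\bbL\otimes\chi^*\cE_2
\]
that are the identity on the subsheaf $\bbL$.
\end{lemma}

\begin{proof}
The reflection $s$ fixes $D_\al$ pointwise, acts by $-1$ on $\cO(D_\al)/\cO$, and exchanges $D_{\hbar,\al}$ with $D_{-\hbar,\al}$. So the sections of $\cH_\al$ are the sums $a+\de_sb$ with $(a,b)\in\cE(\cO;D_\al,D_{-\hbar,\al})$. Directly from the definition, the sections of $\cH^L_\al$ are the sums $a-b\de_s$ with $(a,b)\in\cE(\cO;D_{\al^\vee},D_{\hbar,\al^\vee})$.

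View these divisors on $\fA^\vee\times\fA$. The line bundles $\cM_1=\bbL^{-1}\otimes s^*\bbL$ and $\cM_2=\bbL^{-1}\otimes s^{\dyn*}\bbL$ are tautologically trivial along $D_\al$ and $D_{\al^\vee}$ respectively. For local sections $\ell$ of $\bbL$, the formulas
\begin{equation}\label{eq:coord}
\ell\otimes(a+\de_sb)\mapsto(a\ell,\ b\,{}^s\ell),\qquad (a-b\de_s)\otimes\ell\mapsto(a\ell,\ b\,{}^{s^\dyn}\ell)
\end{equation}
are balanced over $\cO_\fA$ and $\cO_{\fA^\vee}$ respectively. They define isomorphisms
\[
\bbL\star\cH_\al\cong\bbL\otimes\cE(\cM_1;D_\al,D_{-\hbar,\al}),\qquad
\cH^L_\al\star\bbL\cong\bbL\otimes\cE(\cM_2;D_{\al^\vee},D_{\hbar,\al^\vee}).
\]
Indeed, take $\ell$ to be a generator of $\bbL$ on an open set stable under the reflection in question. Then ${}^s\ell/\ell$, or ${}^{s^\dyn}\ell/\ell$, is a generator of $\cM_i$ extending the tautological trivialization, and the claim reduces to the previous paragraph.

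It remains to see that each $\cM_i$, together with its trivialization, is pulled back from $E\times E$. On $\fA^\vee\times\fA\times E$, with last coordinate $t$, additivity gives
\begin{align*}
\bbL^{-1}\otimes\bbL(\la,z-t\al^\vee)&\cong P(\la_{\al^\vee}+\hbar,t)^{-1},\\
\bbL^{-1}\otimes\bbL(\la-t\al,z)&\cong P(t,z_\al-\hbar)^{-1}.
\end{align*}
All four line bundles are trivialized along $t=0$. This locus is complete and connected, so after rescaling by constants the isomorphisms respect the trivializations. Now substitute $t=z_\al$ in the first and $t=\la_{\al^\vee}$ in the second.
\end{proof}

\subsection{The action on functions}
By Lemma~\ref{lem:point}, \eqref{eq:point} and \eqref{eq:action}, the algebra $\wh\cH$ acts on $\cO_{\fA^\vee}$.

\begin{prop}\label{prop:rankone}
There is an isomorphism $\cH^L_\al\cong\wh\cH_\al$ that is the identity on $\cO$ and identifies the two action maps
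\[
\cH^L_\al\star\cO_{\fA^\vee}\to\cO_{\fA^\vee},\qquad \wh\cH_\al\star\cO_{\fA^\vee}\to\cO_{\fA^\vee}.
\]
\end{prop}

\begin{proof}
Lemmas~\ref{lem:ext} and~\ref{lem:pull}, with \eqref{eq:conj}, give $\cH^L_\al\star\bbL\cong\bbL\star\cH_\al\cong\wh\cH_\al\star\bbL$. Cancelling the invertible kernel $\bbL$ gives the isomorphism.

To compare the actions, apply $-\star\bbC_o$, that is, restrict to $\fA^\vee\times\{o\}$. This subvariety is mapped by $\chi$ smoothly onto the curve $C=\{x=\hbar\}$. The actions of $\wh\cH_\al$ and $\cH^L_\al$ become maps $r_i:\chi^*(\cE_i|_C)\to\cO$, for $i=1$ and $i=2$ respectively. By Lemma~\ref{lem:point} and \eqref{eq:coord},
\[
r_1(a,b)=a,\qquad r_2(a,b)=a-b/m,\qquad\text{where } m={}^{s^\dyn}\ell_o/\ell_o .
\]
Here $m$ is a nowhere vanishing global section of the pullback of the trivial bundle $P(y,0)^{-1}$. It is thus constant, and comes from $C$. So each $r_i$ is the pullback of a rational map $\cE_i|_C\to\cO_C$, which is regular by faithful flatness and is the identity on $\cO_C$.

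Under Lemma~\ref{lem:ext}, the difference of these two maps on $C$ factors through a map $P^{-1}|_C\to\cO_C$. Since $\hbar\ne0$, the bundle $P^{-1}|_C$ is non-trivial of degree zero, so the difference is zero.
\end{proof}

\section{The transform of the Hecke algebra}

\begin{theorem}\label{thm:main}
There is an isomorphism $\wh\cH\cong\cH^L$ of algebra objects in $D^b(\fA^\vee\times\fA^\vee)$.
\end{theorem}

The proof has two steps. We first carry Lemma~\ref{lem:gr} over to $\wh\cH$, and then let both algebras act on $\cO_{\fA^\vee}$.

\subsection*{Step 1}
We show that $\wh\cH$ is a bimodule, locally free of rank $|W|$ on each side, and generated as an algebra by the $\wh\cH_\al$.

Dividing by $\cO$ in Proposition~\ref{prop:rankone} gives $\wh\cN_{s_\al}\cong\cN^L_{s_\al}$. Conjugation is monoidal, so $\wh\cN_w\cong\cN^L_w$ for all $w$, by Lemma~\ref{lem:gr}(1). By induction on $k$, the conjugates of the sequences in Lemma~\ref{lem:gr}(2) are then exact sequences of sheaves
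\[
0\to\wh\cH_{\le k-1}\to\wh\cH_{\le k}\to\bigoplus_{l(w)=k}\wh\cN_w\to0 .
\]
The $\wh\cN_w$ are line bundles on pairwise distinct graphs. The generic points of these graphs are therefore the only associated points of $\wh\cH$, and at each of them $\wh\cH$ has the same stalk as one $\wh\cN_w$. The ideal of $\fA^\vee\times_{\fA^\vee/W}\fA^\vee$ kills these stalks, so it kills $\wh\cH$. Thus $\wh\cH$ is a bimodule, and the sequences show that it is locally free of rank $|W|$ on each side.

For a reduced word $w=s_{\al_1}\cdots s_{\al_k}$, the multiplication map to $\wh\cH_{\le k}/\wh\cH_{\le k-1}$ factors as
\[
\wh\cH_{\al_1}\star\cdots\star\wh\cH_{\al_k}\longrightarrow\wh\cN_{s_{\al_1}}\star\cdots\star\wh\cN_{s_{\al_k}}\cong\wh\cN_w\subseteq\wh\cH_{\le k}/\wh\cH_{\le k-1},
\]
because it does so before conjugation. The first arrow is a tensor product of surjections. Hence the $\wh\cH_\al$ generate $\wh\cH$.

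\subsection*{Step 2}
By Step 1, $\wh\cH$ is a sheaf of algebras on $\fA^\vee/W$. Its action on $\cO_{\fA^\vee}$ is an algebra homomorphism
\[
\psi:\wh\cH\to\sEnd_{\fA^\vee/W}(\pi_*\cO_{\fA^\vee}),
\]
whose target contains $\cH^L$ as a subalgebra. Proposition~\ref{prop:rankone} says that $\psi(\wh\cH_\al)=\cH^L_\al$ for every simple root $\al$. These subsheaves generate the two algebras, so $\psi(\wh\cH)=\cH^L$. Now $\psi:\wh\cH\to\cH^L$ is a surjection between locally free $\cO_{\fA^\vee}$-modules of the same rank $|W|$, hence an isomorphism. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusions}

\subsection{The functor on representations}
Put $FM^r=R^rq_*(\bbL\otimes p^*-)$. The case $r=0$ of the following is \cite[Corollary~6.1]{ZZ23}.

\begin{corollary}\label{cor:fm}
For every $r\ge0$, the functor $FM^r:\Coh\fA\to\Coh\fA^\vee$ lifts, along the forgetful functors, to a functor $\Mod\cH\to\Mod\cH^L$.
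\end{corollary}

\begin{proof}
For $\cF\in\Mod\cH$, Theorem~\ref{thm:main} and \eqref{eq:action} make $\bbL\star\cF$ an $\cH^L$-module object, functorially in $\cF$. The functor $\cH^L\star-=\cH^L\otimes_\cO-$ is exact, so it commutes with taking cohomology sheaves, compatibly with the product and the unit of $\cH^L$. Hence each cohomology sheaf $FM^r(\cF)$ is an $\cH^L$-module.
\end{proof}

The same argument lifts the cohomology sheaves of the inverse transform $\bbL'\star-$ to functors $\Mod\cH^L\to\Mod\cH$.

\subsection{Flat modules and finite modules}
The first equivalence below is that of \cite[Corollary~6.6]{ZZ23}.

\begin{corollary}\label{cor:equiv}
The functors of Corollary~\ref{cor:fm} restrict to equivalences of abelian categories
\[
FM^n:\Mod_{fl}\cH\to\Mod_{fin}\cH^L,\qquad FM^0:\Mod_{fin}\cH\to\Mod_{fl}\cH^L .
\]
\end{corollary}

\begin{proof}
By \S~\ref{sec:conv} and Theorem~\ref{thm:main}, $\bbL\star-$ is an equivalence from $\cH$-module objects to $\cH^L$-module objects. The four categories are full subcategories defined by conditions on the underlying complex alone. Theorem~\ref{thm:mukai} matches these conditions, with a shift by $n$ in the first case.
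\end{proof}

\begin{remark}
In \cite[\S~6.3]{ZZ23} the transform of a homogeneous bundle is placed in degree $0$. By Theorem~\ref{thm:mukai} it lies in degree $n$, which is why $FM^n$ appears in the first equivalence. The backward transform of \cite[\S~6.2]{ZZ23} differs from our inverse by a twist with $\cO(-2\hbar\rho^\vee)$, and plays no role here.
\end{remark}

\begin{remark}\label{rem:zero}
The value $\hbar=0$ is excluded in \cite{GKV97}. If one allows it, condition iii) in the form given in \cite[Definition~4.2]{ZZ23} removes the poles, so that $\cH=\cO_\fA\rtimes W$, and the kernel is $\cP$. Rigidified at the origin, $\cP$ is equivariant for the diagonal action of $W$. This gives isomorphisms $\cO\de_w\star\cP\cong\cP\star\cO\de_w$ compatible with products. So Theorem~\ref{thm:main} and both corollaries hold in this case as well.
\end{remark}

\end{document}
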